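# Optimal impartial correspondences from one rule

Claude

*Autonomous unpublished manuscript*

## Abstract

Cembrano, Fischer and Klimm showed that in a digraph with outdegrees at most $d$, one can impartially select at most $d+1$ vertices, each with indegree within one of the maximum. They also showed that "within one" is best possible. With two further mechanisms, they proved that $n-1$ vertices always suffice, and that $k$ vertices suffice for an error of $\lfloor (n-2)/(k-1)\rfloor+1$.

We derive all three upper bounds, in a few lines each, from one rule: *cap indegrees at $n-2$, and select a vertex if it ranks first once its own outgoing edges are deleted.* The proof also improves the last bound to $\lceil n/k\rceil$, so the earlier trade-off, whose optimality was left open, is not optimal. A direct count gives the lower bounds. The paper is self-contained.

## 1. Definitions

A *graph* is a loopless digraph on $[n]=\{1,\dots,n\}$ without parallel edges. Opposite edges are allowed. If $v\to w$ is an edge, we say that $v$ *nominates* $w$. We write:

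- $\mathcal G_n$ for the set of all graphs, and $\mathcal G_n(d)$ for those with all outdegrees at most $d$;
- $\delta_G(v)$ for the indegree of $v$, and $\Delta(G)$ for the maximum indegree;
- $G^v$ for the graph $G$ with the outgoing edges of $v$ deleted.

A *mechanism* assigns to each graph a set of *selected* vertices. It is *impartial* on a class of graphs if, for $G$ in that class, whether $v$ is selected depends only on $G^v$.

The *min-loss* of a mechanism on $G$ is $\Delta(G)$ minus the minimum indegree of a selected vertex. The *median-loss* and *mean-loss* are defined in the same way, with indegrees counted with multiplicity. The median of an even number of values is the average of the middle two. As in [4], the minimum, median and mean of an empty selection are $0$. A mechanism is *$\alpha$-min-additive* on a class if its min-loss there is always at most $\alpha$.

We assume $n\ge2$, since for $n=1$ selecting nothing has loss $0$.

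## 2. Previous results and what is new

Impartial selection was introduced by Alon, Fischer, Procaccia and Tennenholtz [1] and by Holzman and Moulin [6]. For outdegree one, Tamura and Ohseto [7] gave an impartial 1-min-additive mechanism that selects at most two vertices. The general results are the following.

**Theorem (Cembrano, Fischer and Klimm [4]).**

**(A)** For $1\le d\le n-1$, there is an impartial 1-min-additive mechanism on $\mathcal G_n(d)$ that selects at most $d+1$ vertices.

**(B)** There is an impartial 1-min-additive mechanism on $\mathcal G_n$ that selects at most $n-1$ vertices.

**(C)** For $2\le k\le n$, there is an impartial $(\lfloor (n-2)/(k-1)\rfloor+1)$-min-additive mechanism on $\mathcal G_n$ that selects at most $k$ vertices.

**(D)** Let $n\ge3$, $1\le d\le n-1$ and $m=\lceil d/2\rceil$. Every impartial mechanism on $\mathcal G_n(d)$, however many vertices it selects, has worst-case min-loss at least $1$ and worst-case mean-loss at least $m/(m+1)$. Its worst-case median-loss is at least $1/2$, and at least $1$ if $d\ge3$.

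Parts (A), (B) and (C) are Theorems 1, 2 and 4 of [4]. Part (D) is Theorem 3 of [4] with its consequence for the minimum. When at most one vertex may be selected, the trivial loss $n-1$ is optimal on $\mathcal G_n$ [3]. Later work [5] adapts the idea of Tamura and Ohseto to knapsack and matroid constraints, with multiplicative guarantees. I know of no later simplification or improvement of (A)–(D).

We prove all four parts at full strength. The differences from [4] are as follows.

| Part | Proof in [4] | Proof here |
|---|---|---|
| (A) | An if-and-only-if characterization of the selected set, with cases for two indegree levels and the tie-breaking order | Direct from the rule, with no characterization and no split into levels |
| (B) | A second mechanism based on "pivotal vertices", a separate impartiality proof, and case analyses for nonemptiness and size | The same rule and the same observation as for (A) |
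| (C) | Edge deletion in sliding windows, and a count of gaps between selected vertices on each level | Pigeonhole on residues modulo $k$, giving the stronger bound $\lceil n/k\rceil$ |
| (D) | Contradiction through degrees in an auxiliary digraph | One sum over pairs |

The main new idea is the cap at $n-2$, which makes (A) and (B) a single argument. The bound $\lceil n/k\rceil$ is also new.

Several ingredients are inherited. Selecting a vertex when it wins without its own nominations is the idea of [7], extended in [4]. The count at the lowest selected vertex comes from [4], as do the test graphs for (D) and the observation about pairs of vertices in them. Ignoring nominations inside the classes of a partition is a standard device [1, 6]; see also [2].

## 3. The rule: proof of (A) and (B)

Define the *score* of a vertex $w$ in a graph $G$ as
$$
s_G(w)=\min\{\delta_G(w),\,n-2\}.
$$
Rank the vertices by decreasing score, breaking ties in favour of the larger label. The rule is
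$$
f(G)=\{v : v\text{ ranks first in }G^v\}.
$$

**Theorem 1.** *The mechanism $f$ is impartial on $\mathcal G_n$. For $G\in\mathcal G_n(d)$, it selects at least one and at most $\min\{d+1,n-1\}$ vertices, each of indegree at least $\Delta(G)-1$.*

**Proof.** Impartiality holds by definition. Passing from $G$ to $G^v$ keeps the score of $v$ and raises no score. Hence the vertex $t$ that ranks first in $G$ also ranks first in $G^t$, and is selected.

Let $v$ be selected. Indegrees in $G^v$ are at most one less than in $G$, so
$$
\delta_G(v)\ \ge\ s_{G^v}(v)\ =\ \max_w s_{G^v}(w)\ \ge\ \min\{\Delta(G)-1,\,n-2\}\ =\ \Delta(G)-1 .
$$

Every vertex $w$ ranked above $v$ in $G$ must lose score when the edges of $v$ are deleted. A vertex of indegree $n-1$ loses no score, because of the cap. Therefore
$$
v\in f(G)\text{ and }w\text{ ranks above }v\text{ in }G
\quad\Longrightarrow\quad
v\to w\ \text{ and }\ \delta_G(w)\le n-2. \tag{$*$}
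$$

By $(*)$, the lowest-ranked selected vertex nominates all other selected vertices, so $|f(G)|\le d+1$. If all $n$ vertices were selected, $(*)$ with $w=t$ would say both that the other $n-1$ vertices nominate $t$ and that $\delta_G(t)\le n-2$. So $|f(G)|\le n-1$. ∎

This proves (A). Since $\mathcal G_n=\mathcal G_n(n-1)$, it also proves (B).

## 4. Selecting at most $k$ vertices: a stronger form of (C)

**Theorem 2.** *For $2\le k\le n$, there is an impartial $\lceil n/k\rceil$-min-additive mechanism on $\mathcal G_n$ that selects at least one and at most $k$ vertices.*

**Proof.** Obtain $H$ from $G$ by deleting every edge whose ends are congruent modulo $k$, and select the nonempty set $f(H)$. This is impartial because $G^v$ determines $H^v$.

By $(*)$, any two selected vertices are joined by an edge of $H$. They therefore have distinct residues, so at most $k$ are selected.

A residue class has at most $\lceil n/k\rceil$ vertices, so each vertex loses at most $\lceil n/k\rceil-1$ incoming edges. By Theorem 1, every selected vertex $v$ satisfies
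$$
\delta_G(v)\ \ge\ \delta_H(v)\ \ge\ \Delta(H)-1\ \ge\ \Delta(G)-\lceil n/k\rceil . \qquad ∎
$$

Theorem 2 implies (C), because
$$
\Big\lfloor\frac{n-2}{k-1}\Big\rfloor+1=\Big\lceil\frac{n-1}{k-1}\Big\rceil
\qquad\text{and}\qquad
\frac{n-1}{k-1}-\frac nk=\frac{n-k}{k(k-1)}\ge0 .
$$

When $n\ge k^2$, the last difference is at least $1$, so the improvement is strict. For example, with $k=2$ the bound in (C) is the trivial $n-1$, whereas Theorem 2 gives $\lceil n/2\rceil$. Section 5 of [4] asks whether (C) is best possible, and the answer is therefore no. We do not claim that $\lceil n/k\rceil$ is optimal.

## 5. Optimality: proof of (D)

Let $n\ge3$, $1\le d\le n-1$ and $m=\lceil d/2\rceil$, and let $g$ be impartial on $\mathcal G_n(d)$.

If $g$ selects no vertex of maximum indegree in some graph of $\mathcal G_n(d)$ that has an edge, then all three losses are at least $1$ there, and we are done. So assume that $g$ selects a vertex of maximum indegree in every such graph.

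It suffices to find **a graph with a unique vertex of maximum indegree in which $g$ selects $j\ge m$ other vertices**. The selected indegrees then consist of one value $\Delta$ and $j$ values at most $\Delta-1$. The min-loss is at least $1$, and the mean-loss is at least $j/(j+1)\ge m/(m+1)$. The median-loss is at least $1/2$. It is at least $1$ when $j\ge2$, which holds if $d\ge3$.

*Case $d=1$.* Take the cycle $1\to2\to3\to1$, with all other vertices isolated. Some vertex of the cycle is selected, say $1$. Replace the edge $1\to2$ by $1\to3$. Now $3$ is the unique vertex of maximum indegree, and $1$ is still selected by impartiality.

*Case $d\ge2$.* Let $K$ be the complete digraph on $[d+1]$, with all other vertices isolated. For distinct $u,v\in[d+1]$, consider $(K^u)^v=(K^v)^u$. In this graph $u$ and $v$ have indegree $d-1\ge1$, and all other vertices have indegree at most $d-2$. So $u$ or $v$ is selected, and impartiality gives
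$$
u\in g(K^v)\quad\text{or}\quad v\in g(K^u).
$$
Summing over the pairs $\{u,v\}$,
$$
\sum_{v\in[d+1]}\bigl|g(K^v)\setminus\{v\}\bigr|\ \ge\ \binom{d+1}{2}.
$$
Hence $|g(K^v)\setminus\{v\}|\ge\lceil d/2\rceil=m$ for some $v$. This $v$ is the unique vertex of maximum indegree in $K^v$, as required. ∎

## 6. Remarks

**The size bound outside $\mathcal G_n(d)$.** One may want the mechanism in (A) to select at most $d+1$ vertices on every graph in $\mathcal G_n$. Before applying $f$, let each vertex of outdegree greater than $d$ keep only the edges to its $d$ nominees with the smallest labels. This changes nothing on $\mathcal G_n(d)$, and it preserves impartiality on all of $\mathcal G_n$.

**The role of the cap.** The cap is needed only for the bound $n-1$. If $s_G(w)=\delta_G(w)$ is used instead, the proofs of impartiality, of the indegree guarantee and of the bound $d+1$ go through unchanged. The selected vertex $t$ then has maximum indegree. This is the mechanism used for (A) in [4], and we recover the observation made there that its mean-loss on $\mathcal G_n(d)$ is at most $d/(d+1)$.
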